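\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\sM}{\mathsf M}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{The optimal rate of self-averaging of Wigner transforms\\ in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the leading fluctuations of the moments of the acoustic Wigner
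transform in a weak, time-independent random medium with correlation length
$\delta$, in the regime of geometric acoustics. In dimensions $d\ge3$ a moment
equals its Fokker--Planck limit plus $\sqrt\delta$ times an explicit corrector,
up to a smaller error. The random part of the corrector is a linear functional
of the medium around the observation point. Thus the mean square error of the
kinetic model is asymptotic to an explicit multiple of $\delta$. In two
dimensions we prove self-averaging with an algebraic rate. The proof rests on
nearly sharp bounds for the time that two rays spend close to each other. As an
application we describe the fluctuations of a time-reversed signal.
\end{abstract}

\section{Introduction}

\subsection{The Wigner transform and its moments}

The Wigner transform describes how the energy of an oscillatory wave field is
distributed in phase space \cite{GMMP,LP,RPK}. In a random medium it is a random
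function, whereas the kinetic equations used to model it are deterministic. To
apply such a model to one realization of the medium, one needs to know how large
the discrepancy is. We compute its leading term in random geometric acoustics.

Let $\mathbf v=(\mathbf u,p)$ solve the acoustic system in $\R^d$, $d\ge2$,
\begin{equation}\label{acoustic}
\partial_t\mathbf u+\nabla(c_\delta p)=0,\qquad
\partial_tp+c_\delta\nabla\cdot\mathbf u=0,\qquad
c_\delta(x)=1+\sqrt\delta\,V(x/\delta),
\end{equation}
where $V$ is a stationary random field. For solutions of wavelength $\eps$,
indexed by the points $\zeta$ of a finite measure space, the mixed Wigner
transform is
\[
W_\eps^\delta(t,x,k)=\int e^{ik\cdot y}\,
\mathbf v\Big(t,x-\frac{\eps y}2;\zeta\Big)
\mathbf v^*\Big(t,x+\frac{\eps y}2;\zeta\Big)\frac{dy\,d\mu(\zeta)}{(2\pi)^d}.
\]
Put $\hat k=k/|k|$. Let $\Pi_\pm(k)$ be the orthogonal projections on
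$(\hat k,\pm1)\in\R^{d+1}$, and let $\Pi_0=I-\Pi_+-\Pi_-$. We compare the initial
data with
\begin{equation}\label{W0}
W_0=u_+^0\Pi_++u_-^0\Pi_-+u_0^0\Pi_0,\qquad
u_q^0\in C_c^\infty(\R^d\times(\R^d\setminus\{0\})),
\end{equation}
where the $u_q^0$ are real and deterministic, and we set
$e_\eps^\delta=\E\|W_\eps^\delta(0)-W_0\|_2^2$. The kinetic model is
$\bar W=\bar u_+\Pi_++\bar u_-\Pi_-+u_0^0\Pi_0$, where
\begin{equation}\label{FP}
\partial_t\bar u_\pm\pm\hat k\cdot\nabla_x\bar u_\pm=\cA_0\bar u_\pm,\qquad
\bar u_\pm(0)=u_\pm^0,\qquad
\cA_0=\nabla_k\cdot|k|^2D(\hat k)\nabla_k .
\end{equation}
Here $D(n)=-\int_0^\infty\nabla^2R(rn)\,dr$ and $R(y)=\E[V(0)V(y)]$. For a scalar
or vector test function $S\in L^2(\R^d)$ we consider the moments
\[
s_\eps^\delta(t,x)=\int W_\eps^\delta(t,x,k)S(k)\,dk,\qquad
\bar s(t,x)=\int\bar W(t,x,k)S(k)\,dk .
\]

Bal, Komorowski and Ryzhik \cite[Theorem 1.1]{BKR} proved that
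\begin{equation}\label{old}
\E\int|s_\eps^\delta(t,x)-\bar s(t,x)|^2dx\to0
\end{equation}
when $d\ge3$, the initial data converge in $L^2$, and $\eps,\delta\to0$ with
$\delta\ge|\ln\eps|^{-2/3+\mu}$ for some $\mu>0$. Their proof extends the limit
theorem of Kesten and Papanicolaou \cite{KP} to two rays. It uses compactness and
gives no rate. For the mean of the solution of the underlying Liouville equation,
Komorowski and Ryzhik \cite{KR} later obtained an error $O(\delta^{\alpha_0})$
with some $\alpha_0>0$. The limit for one particle in the plane is treated in
\cite{DGL,KR2}. When $\eps\sim\delta$ the limit is a linear Boltzmann equation
\cite{EY,LS}, and self-averaging in that regime is studied in \cite{Butz}. Optimal
variance estimates were found by Bal and Pinaud \cite{BP} for the
It\^o--Schr\"odinger model, in which the wave never meets the same part of the
medium twice. We know of no earlier rate in \eqref{old}.

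\subsection{The random medium}\label{sec:medium}

The field $V$ is strictly stationary and has mean zero. Its realizations are of
class $C^4$, and $V$ and its derivatives of order at most four are bounded by a
deterministic constant. Let $\alpha(r)$ be the supremum of
$|\PP(A\cap B)-\PP(A)\PP(B)|$ over events $A$ determined by $V$ in $\{|y|\le r\}$
and $B$ determined by $V$ in $\{|y|\ge2r\}$. We assume that
\begin{equation}\label{mixing}
\alpha(r)\le C_Mr^{-M}\qquad\text{for all }M>0,\ r\ge1 .
\end{equation}
This is weaker than the exponential $\phi$-mixing required in \cite{BKR}. Finally,
\begin{equation}\label{nondeg}
R\in C^\infty(\R^d),\quad\text{and $\hat R$ does not vanish identically on any
hyperplane through the origin.}
\end{equation}
The second condition means that $D(n)$ has rank $d-1$ for every $n$. It is assumed
in \cite{KR}, and the rank condition is also used in the proof in \cite{BKR}.

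\subsection{The main result}

The corrector has a random part and a deterministic part. The random part is
\begin{equation}\label{Xi}
\Xi(t,x,y)=\lim_{a\to\infty}\sum_\pm\pm\int_0^a\!\!\int
|k|\,\big[\nabla V(y\mp r\hat k)\cdot\nabla_k\bar u_\pm(t,x,k)\big]\,
\Pi_\pm(k)S(k)\,dk\,dr .
\end{equation}
For $d\ge3$ the limit exists in mean square, by Lemma \ref{lem:corrector}. It is a
stationary field in $y$ with mean zero.

To define the deterministic part, put $P_n=I-n\otimes n$ and introduce the random
vector fields
\begin{equation}\label{Xr}
X(r)=V(y-r\hat k)\,\hat k\cdot\nabla_y
-\nabla V(y-r\hat k)\cdot\big(|k|\nabla_k+rP_{\hat k}\nabla_y\big).
\end{equation}
For a function $g$ of $k$ let
\[
\cB_-g=\iint_{r_1>r_2>0}\E\big[X(r_1)X(r_2)X(0)g\big]\,dr_1dr_2 .
\]
This is a differential operator in $k$ of order at most three. Its coefficients
are integrals of the third moments of $V$, so it vanishes if $V$ and $-V$ have the
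same law. Let $\cB_+$ be its conjugate by the reflection $k\mapsto-k$. We solve
\begin{equation}\label{psi}
\partial_t\psi_\pm\pm\hat k\cdot\nabla_x\psi_\pm
=\cA_0\psi_\pm+\cB_\pm\bar u_\pm,\qquad\psi_\pm(0)=0,
\end{equation}
and set $s_1(t,x)=\int(\psi_+\Pi_++\psi_-\Pi_-)S\,dk$.

\begin{theorem}\label{thm:main}
Let $V$ be as in Section \ref{sec:medium}, let $W_0$ be as in \eqref{W0}, and fix
$t,\nu>0$. There are constants $C,K,\delta_0>0$ such that the following holds for
all $S\in L^2(\R^d)$ whenever
\begin{equation}\label{regime}
\delta\le\delta_0,\qquad \eps\le\exp(-K\delta^{-3/4}).
\end{equation}
If $d\ge3$, then
\begin{equation}\label{main3}
\E\int\Big|s_\eps^\delta(t,x)-\bar s(t,x)
-\sqrt\delta\Big[s_1(t,x)+\Xi\Big(t,x,\frac x\delta\Big)\Big]\Big|^2dx
\le\big(C\delta^{9/8-\nu}+2e_\eps^\delta\big)\|S\|_2^2 .
\end{equation}
If $d=2$, then
\begin{equation}\label{main2}
\E\int|s_\eps^\delta(t,x)-\bar s(t,x)|^2dx
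\le\big(C\delta^{1/8-\nu}+2e_\eps^\delta\big)\|S\|_2^2 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:sharp}
Let $d\ge3$, and let $\delta\to0$ under \eqref{regime} with
$e_\eps^\delta=o(\delta)$. Then
\begin{equation}\label{sharp}
\frac1\delta\,\E\int|s_\eps^\delta(t,x)-\bar s(t,x)|^2dx\ \to\
\int\big(|s_1(t,x)|^2+\E|\Xi(t,x,0)|^2\big)dx .
\end{equation}
Unless $\bar u_+(t)$ and $\bar u_-(t)$ both vanish identically,
$\int\E|\Xi(t,x,0)|^2dx>0$ for some $S\in C_c^\infty$. Hence the rate $\delta$
cannot be improved, even if $\bar s$ is replaced by another deterministic function.
\end{corollary}

The statement \eqref{old} for merely continuous $W_0$ follows by approximation,
because \eqref{FP} is an $L^2$ contraction. Condition \eqref{regime} allows
$\delta$ to be as small as a multiple of $|\ln\eps|^{-4/3}$, so it enlarges the
regime of \cite{BKR}. It is still a logarithmic condition, and we do not treat
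wavelengths that are powers of $\delta$. We do not claim that the exponents $9/8$
and $1/8$ are optimal.

The fluctuations need not be Gaussian. For example, if $u_\pm^0=f(|k|)$ for
$|x|\le t+1$, then for $|x|\le1$ we have $\bar u_\pm=f(|k|)$ and
$\Xi=V(y)\int|k|f'(|k|)(\Pi_++\Pi_-)S\,dk$. That the medium near one point
dominates the fluctuations is analogous to the $C_0$ correlation predicted by
Shapiro \cite{Shapiro}.

The integrand in \eqref{Xi} is the first term of the usual formal two-scale
expansion of the Liouville equation; see \cite{KR}, where it is noted that this
expansion cannot be justified as it stands. Indeed, the Liouville equation
conserves the $L^2$ norm and \eqref{FP} dissipates it. Theorem \ref{thm:main} shows
that the formal term is correct after integration in $k$, once $s_1$ is added.

Section \ref{sec:TR} contains the application to time reversal, and Section
\ref{sec:HF} reduces the problem to the Liouville equations. In Section
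\ref{sec:Liouville} we state the expansion for these equations, Theorem
\ref{thm:L}, and deduce Theorem \ref{thm:main}. Theorem \ref{thm:L} also replaces the
error bound of \cite{KR} for the mean, in the acoustic case, by a first order
expansion. It is proved in Section \ref{sec:proof}. The Appendix constructs a
Lyapunov function used there.

\section{Fluctuations in the time-reversal experiments}\label{sec:TR}

In the model of \cite[Section 2]{BKR}, a pulse $\mathbf S_0((x-x_0)/\eps)$ travels
for a time $t$. It is recorded on an array with profile $\chi$, filtered with the
kernel $\eps^{-d}f(\cdot/\eps)$, multiplied by
$\Gamma_0=\mathrm{diag}(-1,\dots,-1,1)$, and emitted again. We take a deterministic
Schwartz function $\mathbf S_0$, a real $\chi\in C_c^\infty(\R^d)$, and a real radial
$\hat f\in C_c^\infty(\R^d\setminus\{0\})$. By \cite[Lemma 2.2]{BKR}, the field at
time $2t$ at the point $x_0+\eps\xi$ is
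\begin{equation}\label{vB}
\mathbf v^B(\xi,x_0)=\int e^{ik\cdot(\xi-y)}\,
W_\eps^\delta\Big(t,x_0+\frac{\eps(\xi+y)}2,k\Big)\Gamma_0\mathbf S_0(y)
\frac{dk\,dy}{(2\pi)^d}.
\end{equation}
Here $W_\eps^\delta$ is a mixed Wigner transform with $W_0=\chi(x)^2\hat f(k)I$ and
$\|W_\eps^\delta(0)-W_0\|_2=O(\eps)$; see \cite[Section 3.1]{BKR}.

\begin{theorem}\label{thm:TR}
Let $S(k)=(2\pi)^{-d}e^{ik\cdot\xi}\Gamma_0\hat{\mathbf S}_0(k)$. Under
\eqref{regime}, the statements \eqref{main3}--\eqref{sharp} hold with
$s_\eps^\delta(t,x)$ replaced by $\mathbf v^B(\xi,x)$ and $e_\eps^\delta$ omitted,
uniformly for $\xi$ in bounded sets.
\end{theorem}

\begin{proof}
Take the Fourier transform in $x_0$ and apply the Cauchy--Schwarz inequality in $k$,
as in \cite[Appendix A]{BKR}. This shows that \eqref{vB}, as a linear function of
$W_\eps^\delta(t)$, is bounded from $L^2_{x,k}$ to $L^2_{x_0}$, uniformly in $\eps$ and
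$\xi$. By Proposition \ref{prop:HF} below, we may therefore replace $W_\eps^\delta$ by
$U^\delta$ at a cost $C\sqrt\eps$. Since $U^\delta$ has bounded support, removing the
shift $\eps(\xi+y)/2$ then costs at most $C\eps\|U^\delta(t)\|_{H^1}\le C\sqrt\eps$.
Returning to $W_\eps^\delta$, we get
$\|\mathbf v^B(\xi,\cdot)-s_\eps^\delta(t,\cdot)\|_2\le C\sqrt\eps$, and Theorem
\ref{thm:main} applies.
\end{proof}

\section{The high frequency analysis}\label{sec:HF}

Let $U^\delta=u_+^\delta\Pi_++u_-^\delta\Pi_-+u_0^0\Pi_0$, where
\begin{equation}\label{Liouville}
\partial_tu_\pm^\delta\pm\big(c_\delta\hat k\cdot\nabla_x
-|k|\nabla c_\delta\cdot\nabla_k\big)u_\pm^\delta=0,\qquad u_\pm^\delta(0)=u_\pm^0 .
\end{equation}
We use the following deterministic estimate from \cite[Sections 3.3--3.4]{BKR}; see
Corollary 3.4 and Lemma 3.5 there. For small $\delta$ and $\eps\le1$,
\begin{equation}\label{BKRest}
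\|W_\eps^\delta(t)-U^\delta(t)\|_2\le\|W_\eps^\delta(0)-W_0\|_2
+C\eps\delta^{-C}\sup_{t'\le t}\|U^\delta(t')\|_{H^3}.
\end{equation}
The constant depends on $t$, the support of $W_0$ and the $C^4$ bound for $V$. The
derivation uses neither mixing nor the assumption $d\ge3$.

\begin{proposition}\label{prop:HF}
If $K$ is large and \eqref{regime} holds, then $\eps\|U^\delta(t)\|_{H^3}\le\sqrt\eps$ and
\[
\|W_\eps^\delta(t)-U^\delta(t)\|_2\le\|W_\eps^\delta(0)-W_0\|_2+\sqrt\eps .
\]
\end{proposition}

\begin{proof}
The characteristics conserve $c_\delta(x)|k|$, so $|k|$ stays in a compact subset of
$(0,\infty)$ on the support of $U^\delta$. A solution $(x',k')$ of the linearized
characteristic equations satisfies
\[
|\dot x'|\le C(\delta^{-1/2}|x'|+|k'|),\qquad
|\dot k'|\le C(\delta^{-3/2}|x'|+\delta^{-1/2}|k'|).
\]
Thus $|x'|+\delta^{3/4}|k'|$ grows at a rate at most $C\delta^{-3/4}$. The second and
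third derivatives of the flow solve the same linear system with sources. These are
polynomials in the lower derivatives with coefficients $O(\delta^{-7/2})$. Hence
$\|U^\delta(t')\|_{H^3}\le\exp(C\delta^{-3/4})$ for $t'\le t$, and \eqref{BKRest} gives
the result.
\end{proof}

\section{The Liouville equations in a random medium}\label{sec:Liouville}

\subsection{Preliminaries}

The reflection $k\mapsto-k$ exchanges the two signs in \eqref{FP}, \eqref{psi} and
\eqref{Liouville}. We therefore work with the lower sign and write $u^\delta$,
$\bar u$, $\psi$. We also put $m=d-1$.

The functions $R$ and $R_3(y,y')=\E[V(0)V(y)V(y')]$ belong to the Schwartz class.
Indeed, since $R$ is smooth, all derivatives of $V$ have second moments. They have
fourth moments by the Gagliardo--Nirenberg inequality
$\|\nabla^jV\|_{L^4}^2\le C\|V\|_{L^\infty}\|V\|_{H^{2j}}$ on the unit ball. So all
derivatives of $R$ and $R_3$ are bounded. Both functions decay rapidly by
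\eqref{mixing}, and so do their derivatives, by interpolation. It follows that
\[
\cA=\int_0^\infty\E[X(r)X(0)]\,dr,\qquad
\cB=\iint_{r_1>r_2>0}\E[X(r_1)X(r_2)X(0)]\,dr_1dr_2
\]
are differential operators in $(y,k)$ with coefficients that are smooth for $k\ne0$ and
independent of $y$.

On functions of $k$ alone, $\cB=\cB_-$ and $\cA=\cA_0$. To see the latter, note that
$X(r)$ is the Hamiltonian vector field of $|k|V(y-r\hat k)$, so it can be written in
divergence form. The divergence in $y$ has mean zero by stationarity, which leaves
$\E[X(r)X(0)g]=-\nabla_k\cdot(|k|^2\nabla^2R(r\hat k)\nabla_kg)$.

The Fourier transform gives
\[
D(n)=\frac12\int_{n^\perp}\omega\otimes\omega\,\hat R(\omega)\frac{d\omega}{(2\pi)^m}.
\]
Thus $D(n)n=0$, and by \eqref{nondeg} $D(n)$ is positive definite on $n^\perp$,
uniformly in $n$. The operator $\cA_0$ generates a diffusion with smooth coefficients
on each sphere $|k|=\mathrm{const}$. Consequently, on bounded time intervals, $\bar u$
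and $\psi$ are smooth and have compact support in $\{k\ne0\}$.

\begin{lemma}\label{lem:corrector}
Let $d\ge3$ and let $S\in L^2(\R^d)$ be scalar. As $a\to\infty$, the random variables
\[
\Upsilon_a(t,x,y)=-\int_0^a\!\!\int|k|\,\nabla V(y+r\hat k)\cdot\nabla_k\bar u(t,x,k)\,S(k)\,dk\,dr
\]
converge in mean square to a limit $\Upsilon$, and
$\E|\Upsilon-\Upsilon_a|^2\le Ca^{1-m}\|S\|_2^2$ for $a\ge1$.
\end{lemma}

\begin{proof}
For $b>a$, Schur's test bounds $\E|\Upsilon_b-\Upsilon_a|^2$ by $C\|S\|_2^2$ times the
supremum over unit vectors $n$ of
\[
\int_{S^{m}}\int_a^\infty\!\!\int_a^\infty|\nabla^2R(rn-r'n')|\,dr\,dr'dn'
=\int_a^\infty\!\!\int_{|z|\ge a}\frac{|\nabla^2R(rn-z)|}{|z|^m}\,dz\,dr
\le C\int_a^\infty\frac{dr}{r^m}.\qedhere
\]
\end{proof}

\subsection{The two-scale expansion}

\begin{theorem}\label{thm:L}
Let $t,\nu>0$. The following estimates hold for small $\delta$, uniformly in $x$, $k$
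and scalar $S\in L^2(\R^d)$. If $d\ge3$, then
\begin{gather}
\big|\E u^\delta(t,x,k)-\bar u(t,x,k)-\sqrt\delta\,\psi(t,x,k)\big|\le C\delta^{1-\nu},\label{Lmean}\\
\E\Big|\int\big(u^\delta-\bar u-\sqrt\delta\,\psi\big)(t,x,k)S(k)\,dk
-\sqrt\delta\,\Upsilon\Big(t,x,\frac x\delta\Big)\Big|^2\le C\delta^{9/8-\nu}\|S\|_2^2 .\label{Lvar}
\end{gather}
If $d=2$, then $\E|\int(u^\delta-\bar u)(t,x,k)S(k)\,dk|^2\le C\delta^{1/8-\nu}\|S\|_2^2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:HF}, replacing $W_\eps^\delta$ by $U^\delta$ changes the moment
by at most $(\|W_\eps^\delta(0)-W_0\|_2+\sqrt\eps)\|S\|_2$ in $L^2_x$. The terms with
$\Pi_0$ cancel in $U^\delta-\bar W$. Apply Theorem \ref{thm:L} to the other two modes,
with the entries of $\Pi_\pm S$ as test functions, and integrate in $x$. All functions
involved vanish for $x$ outside a fixed bounded set.
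\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Since $\Xi$ is stationary in $y$ and has mean zero, \eqref{sharp} follows from
\eqref{main3}. The expression under the limit in \eqref{Xi} has variance
$(2\pi)^{-d}\int|\mathfrak m_a|^2\hat R\,d\omega$, where
\[
\mathfrak m_a(\omega)=\sum_\pm\int|k|\,\frac{\omega\cdot\nabla_k\bar u_\pm}{\omega\cdot\hat k}
\big(1-e^{\mp ia\omega\cdot\hat k}\big)\Pi_\pm S\,dk .
\]
Choose $(x_*,k_*)$ at which one of the gradients $\nabla_k\bar u_\pm(t)$ is nonzero.
In the open set $\{\hat R>0\}$, choose $\omega_*$ orthogonal neither to this gradient
nor to $k_*$. Let $S\ge0$ be a narrow bump at $k_*$. For $(x,\omega)$ near
$(x_*,\omega_*)$ the oscillatory terms tend to zero as $a\to\infty$. The remaining sum
is nonzero, because $\Pi_+(k_*)$ and $\Pi_-(k_*)$ are linearly independent. Fatou's lemma
gives $\E|\Xi(t,x,0)|^2>0$ for $x$ near $x_*$.
\end{proof}

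\section{Proof of Theorem \ref{thm:L}}\label{sec:proof}

We first describe the plan. The error $u^\delta-\bar u-\sqrt\delta\psi$ is an integral
along a ray. Its initial part produces $\Upsilon$. Later on, the integrand has
negligible conditional mean, unless the ray is close to a place already visited by
itself or by a second ray. This use of unexplored territory goes back to \cite{KP}. We
cannot discard all rays that have such encounters, since in three dimensions their
probability is expected to be comparable to the variance we seek. Instead we allow a
limited number of encounters and estimate that number almost sharply.

Two rays with nearly the same initial direction need a separate argument, because they
feel the same force until they separate. We show that they do separate, using the
positivity of a Lyapunov exponent.

\subsection{The scales and the mixing lemma}

Put $\la=\sqrt\delta$ and $T=t/\la^2$. Replace $V$ by $V(x/\delta+\cdot)$, which has the
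same law. A \emph{ray} is a solution $Z(\tau)=(y(\tau),k(\tau))$ of
\[
\dot y=(1+\la V(y))\,n,\qquad\dot k=-\la|k|\nabla V(y),\qquad n=\hat k,\qquad y(0)=0,
\]
with deterministic $k(0)$. We have $u^\delta(t,x,k(0))=u^0(x+\la^2y(T),k(T))$. It suffices
to consider $k(0)$ in a fixed annulus, and then $k(\tau)$ stays in a slightly larger one.
Since $\dot n=-\la P_n\nabla V(y)$, the path depends on $k(0)$ only through $n(0)$.

Fix a small $\kappa>0$, let $\la$ be small depending on $\kappa$, and set
\[
\Delta=\la^{-\kappa^2},\quad L=\Delta^{1/4},\quad\rho=\la^{-\kappa},\quad
\vartheta=\la^{\kappa/4},\quad N=\lceil\la^{-1/4}\rceil,\quad
\Lambda=\Delta\lceil\la^{\kappa-2}/\Delta\rceil .
\]
Here $L$ is a decorrelation length, $\Delta$ is a time step, and $\rho$ is the radius of a
target. Over a time $\Lambda$ a ray will turn by less than $\vartheta$. The number $N$ is both
the permitted number of encounters and the length of the initial layer. Only bounded
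powers of $\Delta$ occur below, and we take $\kappa$ so small that they are all
$o(\vartheta^{-1})$.

We write $A\lesssim B$ if $A\le C\la^{-C_d\kappa}B$, where $C_d$ depends only on $d$. A
quantity is \emph{negligible} if it is $O(\la^M)$ for every $M$. An event holds with
overwhelming probability (\emph{w.o.p.}) if its complement has negligible probability.
All bounds are uniform in $x$ and in the initial wave vectors. Azuma's inequality and a
union bound give the following fact.
\begin{itemize}
\item[(Az)] Given at most $\la^{-3}$ martingale differences bounded by $b$, w.o.p.\ every
sum of $i$ consecutive ones has norm at most $b\sqrt{i\Delta}$.
\end{itemize}

An \emph{exploration} consists of one or two stopped rays. Each is stopped at a
deterministic time $O(\la^{-2})$, or earlier on reaching a given hyperplane. Let $\cT$ be
the set of points within distance one of the stopped paths. Let $\cG$ be the
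$\sigma$-algebra generated by these rays and the values of $V$ on $\cT$. The next lemma
adapts the mixing lemmas of \cite{KP,BKR} to \eqref{mixing}. In it, $V_i$ denotes a
derivative of $V$ of order between zero and three, there are at most three indices $i$,
and $\sM_I$ is the deterministic function $(y_i)_{i\in I}\mapsto\E\prod_{i\in I}V_i(y_i)$.

\begin{lemma}\label{lem:mix}
Let $r\ge L/100$, and let $y_*$, $y_i$ be $\cG$-measurable points of norm at most
$\la^{-3}$. Let $Y$ be $\cG$-measurable with $|Y|\le1$. Suppose that on $\{Y\ne0\}$ the
points $y_i$, $i\in I$, are within distance $r$ of $y_*$, while $\cT$ and the other $y_i$
are at distance at least $3r$ from $y_*$. Then
\[
\E\Big[Y\prod_{i\notin I}V_i(y_i)\Big(\prod_{i\in I}V_i(y_i)-\sM_I\big((y_i)_{i\in I}\big)\Big)\Big]
\]
is negligible.
\end{lemma}

\begin{proof}
Split the expectation according to the cubes of side $\la^M$ that contain $y_*$ and the
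$y_i$. There are at most $\la^{-CM}$ cases. Replacing each point by the center of its cube
costs $O(\la^M)$ in total. Fix one case, with centers $\bar y_*$, $\bar y_i$. Multiply $V$ by a
smooth function that vanishes near the ball $B(\bar y_*,5r/2)$ and equals one outside
$B(\bar y_*,11r/4)$. By uniqueness for the ray equations, this does not change the
exploration until $\cT$ meets the larger ball. Hence $Y\prod_{i\notin I}V_i(\bar y_i)$, times
the indicator of the case, is determined by $V$ outside $B(\bar y_*,5r/2)$. The other factor
has mean zero and is determined by $V$ in $B(\bar y_*,5r/4)$. The total is therefore at most
$C\la^M+C\la^{-CM}\alpha(5r/4)$.
\end{proof}

We will use the following consequence. On the event that the $\cG$-measurable points
$y_1,y_2$ are at distance at least $L/2$ from $\cT$, the variables
\begin{equation}\label{cond}
\E[V_1(y_1)\,|\,\cG]\qquad\text{and}\qquad
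\E[V_1(y_1)V_2(y_2)\,|\,\cG]-\sM_{12}(y_1,y_2)
\end{equation}
are negligible in $L^1$. For the second one, take $y_*=y_1$. If $|y_1-y_2|\le L/6$, use
$I=\{1,2\}$ and $r=L/6$. Otherwise use $I=\{1\}$ and $r=L/18$, and note that $\sM_{12}$ is
then negligible.

\subsection{The expansion along a ray}

Define
\[
g(\tau,y,k)=(\bar u+\la\psi)(t-\la^2\tau,x+\la^2y,k).
\]
This function is bounded together with its derivatives, and
\begin{equation}\label{telescope}
(u^\delta-\bar u-\la\psi)(t,x,k(0))=g(T,Z(T))-g(0,Z(0)).
\end{equation}
For $\tau\ge L$ let $y_*(\tau)=y(\tau-L)+Ln(\tau-L)$. This point differs from $y(\tau)$ by
$O(\la L^2)$.

\begin{lemma}\label{lem:Theta}
For $L\le\tau\le T$ we have
\begin{equation}\label{dg}
\frac d{d\tau}g(\tau,Z(\tau))=\Theta(\tau)+O(\la^4L^C),\qquad|\Theta(\tau)|\le C\la,
\end{equation}
where $\Theta(\tau)$ is determined by the exploration of the ray up to time $\tau$. Suppose
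that an exploration contains this ray up to time $\tau-L$. If $Y$ is $\cG$-measurable,
$|Y|\le1$, and $\operatorname{dist}(y_*(\tau),\cT)\ge3L/4$ on $\{Y\ne0\}$, then
$\E[Y\Theta(\tau)]$ is negligible.
\end{lemma}

\begin{proof}
The computation is an expansion in ordered cumulants, as in \cite{vK}. The generator of the
ray flow is $X_0+\la X(0)$, where $X_0=n\cdot\nabla_y$, and $X(r)=e^{-rX_0}X(0)e^{rX_0}$. Put
$z_*=(y_*(\tau),k(\tau-L))$. Three iterations of Duhamel's formula give
\begin{equation}\label{Duhamel}
f(Z(\tau))=\Big[f+\la\int_0^LX(r)f\,dr+\la^2\iint X(r_1)X(r_2)f\,dr_1dr_2\Big](z_*)
+O(\la^3L^C\|f\|_{C^3}).
\end{equation}
Here and in the rest of this proof, double integrals are over $L>r_1>r_2>0$.

Each $y$-derivative of $g$ is $O(\la^2)$. So \eqref{FP} and \eqref{psi} imply that
\[
\frac d{d\tau}g(\tau,Z(\tau))=\big[\la X(0)g-\la^2\cA g-\la^3\cB g\big](\tau,Z(\tau))+O(\la^4).
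\]
We apply \eqref{Duhamel} to the bracket, with $\tau$ frozen. This uses four derivatives of $V$
and gives \eqref{dg}, with $\Theta$ equal to the value at $z_*$ of
\begin{multline*}
\la X(0)g+\la^2\Big(\int_0^LX(r)X(0)\,dr-\cA\Big)g\\
+\la^3\Big(\iint X(r_1)X(r_2)X(0)\,dr_1dr_2-\int_0^LX(r)\cA\,dr-\cB\Big)g .
\end{multline*}
This expression involves the medium only along the segment from $y(\tau-L)$ to $y_*$, which is
within $O(\la L^2)$ of the path.

Each product of operators is a sum of monomials in derivatives of $V$ at points of that
segment. The coefficients are $\cG$-measurable and grow polynomially in the $r_i$, so we may
absorb them in $Y$. The term of order $\la$ has negligible expectation against $Y$ by Lemma
\ref{lem:mix}. In the term of order $\la^2$, average both factors if $r\le L/4$, and only the
factor at $y_*$ if $r>L/4$. The result cancels $\cA g$ up to a negligible error.

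A cubic monomial is $V_1V_2V_3$, evaluated at $y_*-r_1n$, $y_*-r_2n$ and $y_*$, with
$n=n(\tau-L)$. We claim that
\[
\E\big[Y(V_1V_2V_3-V_1\sM_{23}-\sM_{123})\big]
\]
is negligible. There are three cases.
\begin{itemize}
\item If $r_2\ge L/12$, use Lemma \ref{lem:mix} with $I=\{3\}$. Both moments are negligible.
\item If $r_2<L/12$ and $r_1\ge L/4$, use $I=\{2,3\}$. Here $\sM_{123}$ is negligible.
\item If $r_1<L/4$, use $I=\{1,2,3\}$ for the first term and $I=\{1\}$ for the second.
\end{itemize}
It remains to extend the integrals to the domains that define $\cB$ and $X(r_1)\cA$. For
$\sM_{123}$ the added region $r_1>L$ contributes negligibly. For $V_1\sM_{23}$ the added region
is $r_2>r_1$. There $\sM_{23}$ is negligible if $r_1\ge L/4$, while $\E[YV_1\sM_{23}]$ is
negligible if $r_1<L/4$. Both bounds hold with rapid decay in $r_2$.
\end{proof}

Since $g$ is bounded, \eqref{dg} implies the deterministic bound
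\begin{equation}\label{bounded}
\Big|\int_a^b\Theta(\tau)\,d\tau\Big|\le C\qquad(L\le a\le b\le T).
\end{equation}

\subsection{A small ball estimate}

The next lemma will be applied to a ray approaching a target and to the separation of two
rays. In both cases $\ell_j$ is the remaining longitudinal distance, $q_j$ is a transverse
position, and $p_j$ is a slope. We write $\E_j=\E[\,\cdot\,|\cG_j]$ and
$\ell_*=(\rho/\la)^{2/3}$.

\begin{lemma}\label{lem:ball}
Let $(\ell_j,q_j,p_j)\in\R\times\R^m\times\R^m$ be adapted to a filtration $(\cG_j)$, with
$\rho<\ell_0\le3\Lambda$. Let $\Sigma$ be a $\cG_0$-measurable symmetric matrix with
$C^{-1}\le\Sigma\le C$. Let $j_*$ be the first $j$ with $\ell_j\le\rho$, and let $J\le j_*$ be a
stopping time. Suppose that for $j<J$ we have $|p_j|\le1$ and, with $\xi_j=p_{j+1}-p_j$,
\begin{equation}\label{kin}
\ell_j-\ell_{j+1}=\Delta(1+O(L^{-1})),\quad
q_{j+1}-q_j=(\ell_j-\ell_{j+1})p_j+O(\la\Delta^2),\quad\xi_j=O(\la\Delta).
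\end{equation}
Suppose that each step $j<J$ is labelled regular, close or blocked, in a $\cG_j$-measurable
way, and that
\begin{gather}
\E_j\xi_j=O(\la^2\Delta^3)\quad\text{on regular and close steps},\notag\\
\E_j\,\xi_j\otimes\xi_j=\la^2\Delta\big(\Sigma+O(L^{-1})\big)\quad\text{on regular steps},\notag\\
\sum_{j<J}d_j\le\Delta^{-3},\qquad\text{where }
d_j=\la^{1/3}\mathbf 1_{\rm blocked}+(\ell_j+\ell_*)^{-1}\mathbf 1_{\rm close}.\label{budget}
\end{gather}
Then $\PP(J=j_*,\ |q_J|\le2\rho\mid\cG_0)\lesssim(\la\ell_0^{3/2})^{-m}$.
\end{lemma}

\begin{proof}
Put $\beta_j=q_j+\ell_jp_j$, $\bar\ell_j=\ell_j+\ell_*$ and
$\sigma_j=\rho^2+\la^2\ell_j^3/3$. Then $\sigma_j\asymp\la^2\bar\ell_j^3$, and \eqref{kin} gives
\[
\beta_{j+1}-\beta_j=\ell_j\xi_j+O(\la\Delta^2),\qquad
\sigma_{j+1}-\sigma_j=-\la^2\Delta\big(\ell_j^2+O(\bar\ell_j^2/L)\big).
\]
The function
\[
F(\sigma,\beta)=\sigma^{-m/2}\exp\Big(-\frac{\beta\cdot\Sigma^{-1}\beta}{2\sigma}\Big)+\la^{2m}
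\]
solves $\partial_\sigma F=\frac12\Sigma:\nabla^2F$. Because of the added constant,
$|\partial_\sigma^a\nabla^bF|\le C|\ln\la|^3\sigma^{-a-b/2}F$ for $\sigma\ge1$ and $a+b\le3$.
The increment of $\beta$ is $O(\Delta\bar\ell_j^{-1/2}\sqrt{\sigma_j})$, and that of $\sigma$ is
$O(\Delta\bar\ell_j^{-1}\sigma_j)$. As $\bar\ell_j\ge\la^{-2/3}$, the function $F$ varies by a factor
$1+o(1)$ along a step.

Let $F_j=F(\sigma_j,\beta_j)$ and apply Taylor's formula. On a regular step the leading terms
cancel by the heat equation, which leaves
\[
\frac{\E_jF_{j+1}}{F_j}\le1+C|\ln\la|^3\frac\Delta{\bar\ell_j}
\Big(L^{-1}+\la\Delta^2\bar\ell_j^{1/2}+\Delta^2\bar\ell_j^{-1/2}\Big)
=1+o\Big(\frac\Delta{\bar\ell_j}\Big).
\]
We used $\la\bar\ell_j^{1/2}\le C\la^{\kappa/2}$. On a close step the cancellation is lost, and we
add $C|\ln\la|^3\Delta^2/\bar\ell_j$. On a blocked step we add
$C|\ln\la|^3\Delta\bar\ell_j^{-1/2}$. In either case the added term is at most $\Delta^3d_j$.
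Since $(\bar\ell_{j+1}/\bar\ell_j)^\kappa\le1-\kappa\Delta/(2\bar\ell_j)$, the process
\[
\bar\ell_j^{\,\kappa}F_j\exp\Big(-\Delta^3\sum_{i<j}d_i\Big),
\]
stopped at $J$, is a positive supermartingale. Its initial value is
$\lesssim(\la\ell_0^{3/2})^{-m}$. On the event in the statement, $|\beta_J|\le C\rho$ and
$\sigma_J\asymp\rho^2$, so its final value is at least $c\rho^{-m}$. Markov's inequality
completes the proof.
\end{proof}

\subsection{Returns to the explored region}

Consider one ray together with an \emph{obstacle}. The obstacle is either empty or the path of
another ray up to a deterministic time not exceeding $T$. Let $\tau_j=j\Delta$, $y_j=y(\tau_j)$
and $n_j=n(\tau_j)$. Let $\cG_j$ correspond to the exploration of the whole obstacle and of our
ray up to time $\tau_j$.

Step $j$ is \emph{blocked} if $y_j$ is within distance $b\Delta$ of the obstacle or of the path
$y([0,\tau_j-3b\Delta])$. We take $b=10$, except at one place where $b=20$. The results below
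hold for both values. The ray is \emph{straight up to time} $\tau$ if
\[
|n(\tau')-n(\tau'')|\le\vartheta\qquad\text{whenever }\tau',\tau''\le\tau,\quad|\tau'-\tau''|\le10\Lambda .
\]
Let $\cN[a,a']$ be the number of blocked steps $j$ such that $\tau_j\in[a,a']\cap[0,T]$ and the ray
is straight up to time $\tau_j$.

We use the corrected directions $\bar n_j=\E_jn(\tau_j+L)$. They always satisfy
$|\bar n_j-n_j|\le C\la L$ and $|\bar n_{j+1}-\bar n_j|\le C\la\Delta$.

\begin{lemma}\label{lem:one}
W.o.p., every step $j$ with $\tau_j\le T$ that is not blocked satisfies
\begin{equation}\label{onemom}
\E_j(\bar n_{j+1}-\bar n_j)=O(\la^2\Delta^3),\qquad
\E_j(\bar n_{j+1}-\bar n_j)^{\otimes2}=\la^2\Delta\big(2D(n_j)+O(L^{-1})\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $A(r)=P_{n_j}\nabla V(y_j+rn_j)$. For $0\le a\le2\Delta$ the ray equations give
\[
n(\tau_j+a)=n_j-\la\int_0^aA(r)\,dr+O(\la^2\Delta^3).
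\]
During the time $3b\Delta$ before $\tau_j$, the direction changes by $O(\la\Delta)$. That part of the
path therefore lies in the half-space $(y-y_j)\cdot n_j\le0$. If the step is not blocked, it follows
that the points $y_j+rn_j$, $L\le r\le2\Delta$, are at distance at least $L/2$ from $\cT$. So
\eqref{cond} applies to them. After integration in $r$, Markov's inequality and a union bound
make its errors $O(\la^{10})$ for all $j$, w.o.p.

The conditional mean in \eqref{onemom} equals $\E_j[n(\tau_{j+1}+L)-n(\tau_j+L)]$, which gives the
first estimate. Next, $\bar n_{j+1}-\bar n_j=-\la\int_L^\Delta A\,dr+O(\la L)$, and
$\E_j(\int_L^\Delta A\,dr)^{\otimes2}=2\Delta D(n_j)+O(L)$. By the Cauchy--Schwarz inequality, the
cross term is $O(\la^2L\sqrt\Delta)=O(\la^2\Delta/L)$.
\end{proof}

\begin{proposition}\label{prop:return}
(a) For every obstacle and every nonnegative multiple $a$ of $\Delta$,
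\[
\E\big[\min(\cN[a+\Lambda,T],N);\ \cN[a,a+\Lambda]\le N\big]\lesssim\la^{2m-2}.
\]
(b) A ray is w.o.p.\ straight up to time $10\Lambda$. With the empty obstacle,
\[
\E\min(\cN[0,T],N)+N\,\PP(\text{the ray is not straight up to }T)\lesssim\la^{2m-2}.
\]
\end{proposition}

\begin{proof}
(a) It suffices to bound the expected number of blocked steps $j$ with $\tau_j\in[a+\Lambda,T]$,
$\cN[a,\tau_j]\le2N$, and the ray straight up to $\tau_j$. Cover $[a+\Lambda,T]$ by
$O(\la^{-\kappa})$ windows $[a'+\Lambda,a'+2\Lambda]$, where $a'=a,a+\Lambda,\dots$. Fix a window. Call
\emph{targets} the positions at grid times of the obstacle, and of our ray up to time $a'$. There
are $O(\la^{-2})$ targets, and all are known at time $a'$.

By straightness, a step counted in this window cannot be blocked by the part of the ray after
$a'$. So $y_j$ is within $(b+2)\Delta$ of a target. For the same reason, each target accounts for a
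bounded number of such steps. We show that a given target $y_*$ accounts for at least one with
probability $\lesssim\la^{2m}$.

Let $e=n(a')$. We may assume that $(y_*-y(a'))\cdot e\in[\Lambda/2,3\Lambda]$, since otherwise the
target cannot be reached in the window. For $\tau_i\ge a'$ set
\[
\ell_i=(y_*-y_i)\cdot e,\qquad q_i=P_e(y_i-y_*),\qquad p_i=P_e\bar n_i/(\bar n_i\cdot e).
\]
Stop at the first step at which one of the following occurs: $\ell_i\le\rho$; straightness has failed;
the step is not blocked and \eqref{onemom} fails; or $\cN[a,\tau_i]>2N$. Before that, $n=e+O(\vartheta)$,
and the differential of the map $n\mapsto P_en/(n\cdot e)$ is $P_e+O(\vartheta)$. Hence Lemma
\ref{lem:ball} applies, with $\Sigma=2D(e)$ on $e^\perp$ and no close steps. Condition \eqref{budget}
holds because $2N\la^{1/3}\le\Delta^{-3}$.

If the target accounts for a counted step, then, outside an event of negligible probability, the
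process stops at $j_*$, and $|q_{j_*}|\le2\rho$ by straightness. This has probability
$\lesssim(\la\Lambda^{3/2})^{-m}\lesssim\la^{2m}$. Summing over targets and windows proves (a).

(b) Without an obstacle, $\cN[0,10\Lambda]=0$. So (a) with $a=0$ bounds the first term. By (Az) and
Lemma \ref{lem:one}, w.o.p.\ the direction changes by at most
\[
C\big(\la\Delta\sqrt\Lambda+\la^2\Delta^2\Lambda+\la\Delta N\big)=o(\vartheta)
\]
over any run of steps of total length at most $11\Lambda$ that contains fewer than $N$ blocked steps.
By induction on $j$, w.o.p.\ the ray is straight up to $\tau_{j+1}$ whenever $\tau_j\le T$ and
$\cN[0,\tau_j]<N$. Both remaining claims follow, the second by Markov's inequality.
\end{proof}

\subsection{The separation of two rays}

Let $y^1$, $y^2$ be the paths of two rays with initial directions $n^1$, $n^2$.

\begin{proposition}\label{prop:pair}
For $N\le a\le\Lambda$, uniformly in $n^1$,
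\[
\int_{S^m}\E\,\big|\{(\tau,\tau')\in[0,5\Lambda]\times[a,2\Lambda]:\
|y^1(\tau)-y^2(\tau')|\le20\Delta\}\big|\,dn^2\lesssim a^{1-m}.
\]
\end{proposition}

The proof occupies this subsection. W.o.p.\ both rays are straight up to time $10\Lambda$. If
$|n^1-n^2|\ge10\vartheta$, then $|y^1(\tau)-y^2(\tau')|\ge c\vartheta N>20\Delta$ on that event, and the
set is empty. We therefore assume that $|n^1-n^2|\le10\vartheta$.

Let $e=n^1$ and write $y=\zeta e+q$ with $q\in e^\perp$. W.o.p.\ the paths are graphs $q^i(\zeta)$ over
$[0,6\Lambda]$ with slopes $|v^i|\le12\vartheta$. The ray equations become
\begin{equation}\label{paraxial}
\frac{dq}{d\zeta}=v,\qquad\frac{dv}{d\zeta}=\frac{\la f(\zeta,q,v)}{1+\la V},\qquad
f=-(1+|v|^2)(\nabla_qV-v\,\partial_\zeta V).
\end{equation}
Let $\zeta_j=j\Delta\le3\Lambda$. Now let $\cG_j$ correspond to the two rays stopped on the plane
$\zeta=\zeta_j$, or at time $10\Lambda$ if that is earlier. We stop all processes below at the first $j$
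for which the bound on the slopes has failed. Put $w=q^1-q^2$ and $w'=v^1-v^2$, and define
\[
w_j=w(\zeta_j),\quad p_j=\E_jw'(\zeta_j+L),\quad\eta_j=\la^{-2/3}p_j,\quad z_j=(w_j,\eta_j),\quad
\mu_j=\min(1,|z_j|).
\]
The factor $\la^{-2/3}$ is the distance at which caustics form. Ray tubes and pairs of rays on this
scale were studied in \cite{White,Zw}. The covariance of the relative force is
\[
\Sigma(w)=2\int_{e^\perp}(1-\cos\omega\cdot w)\,\omega\otimes\omega\,\hat R(\omega)\frac{d\omega}{(2\pi)^m}.
\]
This matrix tends rapidly to $4D(e)$ as $|w|\to\infty$. By \eqref{nondeg}, $\hat R$ is positive on an
open subset of $e^\perp$. So $\Sigma(w)$ and its quadratic part at zero are positive definite for
$w\ne0$. By compactness, uniformly in $e$,
\begin{equation}\label{Sigma}
c\min(1,|w|^2)\le\Sigma(w)\le C\min(1,|w|^2).
\end{equation}

\begin{lemma}\label{lem:two}
Before stopping, $\xi_j=p_{j+1}-p_j$ is $O(\la\Delta\mu_j)$, and
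$w_{j+1}=w_j+\Delta p_j+O(\la\Delta^2\mu_j)$. W.o.p., for all such $j$,
\begin{equation}\label{twomom}
\E_j\xi_j=O(\la^2\Delta^3\mu_j),\qquad
\E_j\,\xi_j\otimes\xi_j=\la^2\Delta\big(\Sigma(w_j)+O(\mu_j^2/L)\big).
\end{equation}
\end{lemma}

\begin{proof}
Start \eqref{paraxial} at $\zeta_j$ from $(q,v)$ with $|v|\le1/2$. For $0\le a\le2\Delta$, the equation and
its linearization give
\[
v(\zeta_j+a)=v+\la\int_0^af(\zeta_j+r,q+rv,v)\,dr+\mathcal R(q,v),\qquad
|\mathcal R|+|\nabla_q\mathcal R|+\Delta^{-1}|\nabla_v\mathcal R|\le C\la^2\Delta^3 .
\]
Let $\mu=\min(1,|w_j|+\la^{-2/3}|w'(\zeta_j)|)$. Subtracting these formulas for the two rays, we get
\[
w'(\zeta_j+a)=w'(\zeta_j)+\la\int_0^aA(r)\,dr+O(\la^2\Delta^3\mu),\qquad|A(r)|\le C\mu,
\]
where $A(r)$ is the difference of the two integrands. In particular $p_j=w'(\zeta_j)+O(\la L\mu)$. So
$\mu\asymp\mu_j$, and the two deterministic bounds follow.

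If $\mu<1$, write $A(r)$ as the integral of a derivative along the segment joining the two initial
data. In either case $A(r)/\mu$ is a linear combination of first and second derivatives of $V$ on the
plane $\zeta=\zeta_j+r$. The points and the bounded coefficients are $\cG_j$-measurable. For $r\ge L$ we
may apply \eqref{cond} to $A/\mu$, however small $\mu$ is. The bound on the mean follows as in Lemma
\ref{lem:one}.

For $|v|\le12\vartheta$, the function $f(\zeta,q+rv,v)-f(\zeta,q,0)$ and its $q$-gradient are
$O(\Delta\vartheta)$, and its $v$-gradient is $O(\Delta)$. Hence $A=A_0+O(\Delta\vartheta\mu)$, where
\[
A_0(r)=\nabla_qV\big((\zeta_j+r)e+q^2(\zeta_j)\big)-\nabla_qV\big((\zeta_j+r)e+q^1(\zeta_j)\big).
\]
Thus $\xi_j=\la\int_L^\Delta A_0\,dr+O(\la L\mu)$. Up to $\mu^2$ times a negligible error,
$\E_jA_0(r+r')\otimes A_0(r')$ equals
\[
\nabla_q^2R(re+w_j)+\nabla_q^2R(re-w_j)-2\nabla_q^2R(re).
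\]
This is bounded by $\min(1,|w_j|^2)$ times a rapidly decaying function of $r$, and its integral over
$\R$ is $\Sigma(w_j)$. We finish as in Lemma \ref{lem:one}.
\end{proof}

From now on we also stop when \eqref{twomom} fails. W.o.p.\ no stopping occurs. Since
$\la\Delta\sqrt\Lambda\le1$, (Az) shows that w.o.p.
\begin{equation}\label{slope}
|p_{j'}-p_j|\le C\la\Delta(\zeta_{j'}-\zeta_j)^{1/2}\qquad\text{for all }j\le j' .
\end{equation}

Let $\cL=\eta\cdot\nabla_w+\frac12\Sigma(w):\nabla_\eta^2$, acting on functions of $z=(w,\eta)$. The next
lemma says that nearby rays repel each other. It is proved in the Appendix.

\begin{lemma}\label{lem:Lyap}
There is a smooth function $H_0$ on $\R^{2m}\setminus\{0\}$ such that $H_0(az)=H_0(z)+\ln a$ for $a>0$, and
$\cL H_0\ge c$ for $0<|z|\le r_0$. The constants $c>0$ and $r_0\in(0,1/2)$, and the $C^3$ bounds for $H_0$
near the unit sphere, are independent of $e$.
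\end{lemma}

We call step $j$ \emph{close} if $|w_j|\le\Delta$, and regular otherwise.

\begin{lemma}\label{lem:close}
Suppose that $|n^1-n^2|\ge\la^2$. W.o.p., every run of steps of total length at most $\ell_*$ contains at
most $C\Delta^4\rho^{-1/3}\ell_*$ close steps.
\end{lemma}

\begin{proof}
Put $h=\la^{2/3}\Delta$, $z_j'=(w_j+h\eta_j,\eta_j)$ and $\mu(z)=\min(1,|z|)$. Note that
$h|\eta_j|\le C\Delta\vartheta=o(1)$, and that $|z_{j+1}|\ge|z_j|/2$. Let $H$ be any function with
$|\nabla^aH|\le C\mu^{-a}$ for $a=1,2,3$. Lemma \ref{lem:two} and Taylor's formula at $z_j'$ give
$H(z_{j+1})=H(z_j')+O(\la^{1/3}\Delta)$ and
\begin{equation}\label{Taylor}
\E_jH(z_{j+1})=H(z_j')+\frac h2\big(\Sigma(w_j)+O(\mu_j^2/L)\big):\nabla_\eta^2H(z_j')+O(h\la^{1/3}\Delta^2).
\end{equation}

We first apply this to a convex function plus a multiplier of Morawetz type. With
$\jb w=(1+|w|^2)^{1/2}$ and a small constant $c_*>0$, let
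\[
H_1=\jb\eta+c_*\frac{w\cdot\eta}{\jb w\jb\eta},\qquad
\phi(\eta)=\operatorname{tr}\nabla^2\jb\eta=\frac{m-1}{\jb\eta}+\frac1{\jb\eta^3}.
\]
We have $\nabla_\eta^2H_1=\nabla^2\jb\eta+O(c_*\phi)$ uniformly in $w$, and
$\eta\cdot\nabla_wH_1\ge c_*|\eta|^2\jb\eta^{-1}\jb w^{-3}$. Set
\[
Q=\min(1,|w|^2)\,\phi(\eta)+|\eta|^2\jb\eta^{-1}\jb w^{-3}.
\]
Considering $|w|\le1$ and $|w|>1$ separately gives $Q\ge c\mu^2\phi$. Considering $|\eta|\le1$ and
$|\eta|>1$ then gives $Q\ge c\mu^2\jb w^{-3}$. If $c_*$ is small, \eqref{Sigma} shows that the main terms of
\eqref{Taylor} increase $H_1$ by at least $chQ(z_j)$. The covariance error contributes $O(hQ/L)$. Hence
\[
\E_jH_1(z_{j+1})-H_1(z_j)\ge h\big(c\mu_j^2\jb{w_j}^{-3}-C\la^{1/3}\Delta^2\big).
\]

Let $\chi_0$ be a smooth cutoff, equal to one for $|z|\le r_0/2$ and to zero for $|z|\ge r_0$. By
\eqref{Taylor}, the mean increment of $\chi_0H_0$ is $h(\cL(\chi_0H_0)(z_j)+o(1))$ if $|z_j|\le1$, and it is
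zero otherwise. Take $H=C_1H_1+\chi_0H_0$ with a large constant $C_1$. Lemma \ref{lem:Lyap} gives
\[
\E_jH(z_{j+1})-H(z_j)\ge h\big(c\jb{w_j}^{-3}-\la^{1/4}\big),\qquad H=C_1\jb\eta+\ln\mu+O(1).
\]
By (Az), w.o.p.\ we have, for all $j\le j'$ and with $\theta=(j'-j)h$,
\begin{equation}\label{drift}
c\,h\sum_{j\le i<j'}\jb{w_i}^{-3}\le H(z_{j'})-H(z_j)+C\Delta\sqrt\theta+\la^{1/4}\theta .
\end{equation}

Consider a maximal run of indices with $|z_i|\le1$. At its start $|z_i|\ge\la^2$, by the assumption on the
initial angle and because $|z_{i+1}|\ge|z_i|/2$. By \eqref{drift}, $H$ decreases during the run by at most
$\sup_\theta(C\Delta\sqrt\theta-c\theta)\le C\Delta^2$. Thus $\ln\mu_i\ge-C\Delta^2$ for all $i$. Together with
\eqref{slope}, this gives $H(z_{j'})-H(z_j)\le C\Delta\sqrt\theta+C\Delta^2$.

A run of length at most $\ell_*$ has $\theta\le\rho^{2/3}$, so the right side of \eqref{drift} is at most
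$C\Delta^2\rho^{1/3}$. Each close step contributes at least $ch\Delta^{-3}$ to the left side. The number of
close steps is therefore at most $C\Delta^4\la^{-2/3}\rho^{1/3}=C\Delta^4\rho^{-1/3}\ell_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pair}]
Fix a grid level $\zeta\in[N/2,3\Lambda]$, and suppose that $|n^1-n^2|\ge\la^2$. We use Lemma \ref{lem:ball} with
$\ell_j=\zeta-\zeta_j$, $q_j=w_j$, $\Sigma=4D(e)$ and no blocked steps. We add the rule of stopping just before
\eqref{budget} would fail. Divide $[0,\zeta]$ into runs of length comparable to $\ell_*$. By Lemma
\ref{lem:close}, w.o.p.
\[
\sum_jd_j\le C\Delta^4\rho^{-1/3}|\ln\la|\le\Delta^{-3},
\]
so w.o.p.\ the new rule is not invoked. The bound on the slopes shows that $|w(\zeta)|\le\rho$ implies
$|w_{j_*}|\le2\rho$. We conclude that
\[
\PP(|w(\zeta)|\le\rho)\lesssim(\la\zeta^{3/2})^{-m}.
\]
On the other hand, \eqref{slope} gives $|w(\zeta)-\zeta w'(0)|\le C\la\Delta\zeta^{3/2}$ w.o.p. The same
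probability is thus negligible when $|n^1-n^2|\ge C(\la\Delta\sqrt\zeta+\rho/\zeta)$. Integrating over $n^2$ yields
\[
\int_{|n^1-n^2|\le10\vartheta}\PP(|w(\zeta)|\le\rho)\,dn^2
\lesssim\la^{2m}+\Big(\frac\rho\zeta\Big)^m+\Big(\frac{\la\Delta\sqrt\zeta}{\la\zeta^{3/2}}\Big)^m\lesssim\zeta^{-m}.
\]
Finally, let $(\tau,\tau')$ belong to the set in the proposition, with both rays straight. The grid level
$\zeta$ nearest to $y^2(\tau')\cdot e$ lies in $[a/2,3\Lambda]$, and $|w(\zeta)|\le C\Delta\le\rho$. Each level
accounts for an area at most $C\Delta^2$. Summing $\zeta^{-m}$ over the levels finishes the proof. For $m=1$
the logarithm is absorbed in $\lesssim$.
\end{proof}

\subsection{The covariance estimates and the end of the proof}

For the ray with $k(0)=k$, define
\[
I'(k)=\int_N^{\Lambda+L}\Theta(\tau)\,d\tau,\qquad I''(k)=\int_{\Lambda+L}^T\Theta(\tau)\,d\tau .
\]
By \eqref{telescope} and \eqref{dg},
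\begin{equation}\label{split}
(u^\delta-\bar u-\la\psi)(t,x,k)=g(N,Z(N))-g(0,Z(0))+I'(k)+I''(k)+O(\la^2L^C).
\end{equation}
We treat the three parts in turn. Superscripts $1$ and $2$ refer to rays with initial wave vectors $k^1$
and $k^2$ in the fixed annulus.

\subsubsection{The initial layer}

For $1\le a\le N$ we have $k(a)=k-\la|k|\int_0^a\nabla V(r\hat k)\,dr+O(\la^2a^3)$. Hence
\begin{equation}\label{layer}
g(a,Z(a))-g(0,Z(0))=-\la|k|\int_0^a\nabla V(r\hat k)\cdot\nabla_k\bar u(t,x,k)\,dr+O(\la^2a^3).
\end{equation}
The integral of the main term against $S$ is $\la\Upsilon_a(t,x,0)$.

\subsubsection{The term $I'$}

Fix $\tau,\tau'\in[N,\Lambda+L]$, and write $y_*^1=y_*^1(\tau)$ and $y_*^2=y_*^2(\tau')$. Let $\mathcal E$ be the
event that the rays are straight up to times $\tau-L$ and $\tau'-L$ respectively. It holds w.o.p. Both
$\mathcal E$ and the two points are determined by the rays up to those times. On $\mathcal E$, each ray moves
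away from the origin with radial speed at least $0.9$ up to time $\tau$ or $\tau'$.

Consider the event
\[
\mathcal E_2=\mathcal E\cap\{|y_*^1-y_*^2|>5L,\ |y_*^2|\ge|y_*^1|\}.
\]
On it, $y_*^2$ is at distance at least $L$ from $y^2([0,\tau'-L])$. The same is true for $y^1([0,\tau])$.
Indeed, suppose that $|y^1(\sigma)-y_*^2|<L$ for some $\sigma\le\tau$. Then
$|y^1(\sigma)|\ge|y^1(\tau)|-L-1$, so $\tau-\sigma\le2L$ and $|y_*^1-y_*^2|\le4L$, a contradiction.

Apply Lemma \ref{lem:Theta} to the second ray, with the first explored up to time $\tau$ and
$Y=\Theta^1(\tau)\mathbf 1_{\mathcal E_2}$. It shows that $\E[\Theta^1(\tau)\Theta^2(\tau');\mathcal E_2]$ is
negligible. If $|y_*^1|>|y_*^2|$, we exchange the roles of the rays. Up to a negligible error, therefore,
\[
|\E[\Theta^1(\tau)\Theta^2(\tau')]|\le C\la^2\,\PP\big(|y^1(\tau)-y^2(\tau')|\le6L\big).
\]
Proposition \ref{prop:pair} with $a=N$ now gives
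\begin{equation}\label{early}
\sup_{k^1}\int|\E[I'(k^1)I'(k^2)]|\,dk^2\lesssim\la^2N^{1-m}.
\end{equation}

\subsubsection{The term $I''$}

Consider a ray with an obstacle. Let $Y$ be determined by the exploration of the obstacle, with $|Y|\le C$,
and let $a\in\{0,\Lambda\}$. We claim that
\begin{equation}\label{stopped}
\Big|\E\Big[Y\int_{a+L}^T\Theta(\tau)\,d\tau\Big]\Big|\lesssim N^{-1}\big(\E\min(\cN[a,T],N)+\la^{2m-2}\big).
\end{equation}
Assign the time $\tau$ to step $j$ if $\tau_j\le\tau-L<\tau_{j+1}$. Cut the integral at the $N$th blocked step,
counting from time $a$. By \eqref{bounded}, the part after the cut is at most $C$, and it is absent if there
are fewer than $N$ blocked steps. Before the cut, each blocked step contributes at most $C\la\Delta\le1/N$.

The event that step $j$ precedes the cut and is not blocked is known at time $\tau-L$. On this event
$y_*(\tau)$ is at distance at least $3L/4$ from the set explored by that time, by the geometric argument of
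Lemma \ref{lem:one}. Such steps contribute negligibly, by Lemma \ref{lem:Theta}. Finally, $\cN[a,T]$ counts
all the blocked steps if the ray is straight up to $T$. Proposition \ref{prop:return}(b) bounds the
probability that it is not. This proves \eqref{stopped}.

We apply \eqref{stopped} to the second ray, with obstacle $y^1([0,T])$, $Y=I''(k^1)$ and $a=\Lambda$. Proposition
\ref{prop:return}(a) gives
\[
\E\min(\cN[\Lambda,T],N)\lesssim\E\min(\cN[\Lambda,2\Lambda],N)+\la^{2m-2}.
\]
By part (b), we may assume in the last expectation that both rays are straight up to $T$. A step of the
second ray in $[\Lambda,2\Lambda]$ can then be blocked only by the first ray, in one of two ways.

Suppose first that it is blocked by $y^1([0,5\Lambda])$. It then contributes an area at least $\Delta^2/4$ to the
set in Proposition \ref{prop:pair} with $a=\Lambda$. After integration in $n^2$, the expected number of these
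steps is $\lesssim\Lambda^{1-m}\lesssim\la^{2m-2}$.

Suppose next that it is blocked by $y^1([5\Lambda,T])$. Here we reverse the roles. Let $\tilde\cN$ be the count
for the first ray with obstacle $y^2([0,2\Lambda])$ and $b=20$. Since the second ray is straight, the number of
steps in question is at most $C\tilde\cN[5\Lambda,T]$. Moreover $\tilde\cN[4\Lambda,5\Lambda]=0$, because at those
times a straight ray is farther than $3\Lambda$ from the origin and does not block itself. Proposition
\ref{prop:return}(a) gives $\E\min(\tilde\cN[5\Lambda,T],N)\lesssim\la^{2m-2}$.

Combining these bounds with \eqref{stopped}, we obtain
\begin{equation}\label{late}
\sup_{k^1}\int|\E[I''(k^1)I''(k^2)]|\,dk^2\lesssim\la^{2m-2}N^{-1}.
\end{equation}

\subsubsection{Conclusion}

Integrate \eqref{split} against $S$, and use Schur's test with \eqref{early} and \eqref{late}. If $d\ge3$, then
$m\ge2$. By \eqref{layer} and Lemma \ref{lem:corrector} with $a=N$, the left side of \eqref{Lvar} is
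\[
\lesssim\big(\la^4N^6+\la^2N^{1-m}+\la^{2m-2}N^{-1}\big)\|S\|_2^2\lesssim\la^{9/4}\|S\|_2^2 .
\]
If $d=2$, the initial layer is $O(\la N)$ and $\la\psi=O(\la)$. The largest contribution is then that of
\eqref{late}, which is $\lesssim\la^{1/4}\|S\|_2^2$.

To prove \eqref{Lmean}, split \eqref{telescope} at time $L$. The main term of \eqref{layer} with $a=L$ has mean
zero. For the rest, use \eqref{dg} and then \eqref{stopped} with the empty obstacle, $Y=1$ and $a=0$. By
Proposition \ref{prop:return}(b), the total error is $\lesssim\la^2+\la^{2m-2}N^{-1}\lesssim\la^2$.

Since $\la^2=\delta$, Theorem \ref{thm:L} follows on taking $\kappa$ small in terms of $\nu$ and $d$. \qed

\appendix
\section{Proof of Lemma \ref{lem:Lyap}}

We obtain $H_0$ from the Lyapunov exponent of the linearized relative motion. This device is familiar from
the theory of stochastic flows \cite{BS}. We need Furstenberg's theorem \cite{Furst} in the following form;
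see \cite[Part A, Chapter III]{BL}.

Let $M_j$ be the product of $j$ independent, identically distributed matrices of determinant one, with
$\E\ln\|M_1\|<\infty$. Suppose that the closed group generated by the support of their law is not compact,
and preserves no finite union of nonzero proper subspaces. Then $j^{-1}\E\ln|M_jz|$ converges to a constant
$\gamma>0$, uniformly for $|z|=1$.

We have $\Sigma(w)=\Sigma_0(w)+O(|w|^4)$, where
\[
\Sigma_0(w)=\int_{e^\perp}(\omega\cdot w)^2\,\omega\otimes\omega\,\hat R(\omega)\frac{d\omega}{(2\pi)^m}.
\]
Let $B_\theta$ be the Brownian motion in the space of symmetric $m\times m$ matrices such that
\[
\E(B_1:G)^2=\int_{e^\perp}(\omega\cdot G\omega)^2\hat R(\omega)\frac{d\omega}{(2\pi)^m}
\]
for symmetric $G$. It is nondegenerate, because $\hat R$ is positive on an open subset of $e^\perp$. The system
$dw=\eta\,d\theta$, $d\eta=dB_\theta\,w$ has generator
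$\cL_0=\eta\cdot\nabla_w+\frac12\Sigma_0(w):\nabla_\eta^2$. Its It\^o and Stratonovich forms coincide, so its
fundamental matrix $M_\theta$ is symplectic. Both $M_\theta$ and its inverse have moments of all orders.

The substitution $\eta\mapsto\eta-B_\theta w$ shows that $M_1$ is a continuous function of the path $B$ in the
uniform norm. Consider smooth paths that are constant except near $\theta=0$ and $\theta=1$. Passing to the limit,
we see that the support of $M_1$ contains all products $A_GFA_{G'}$, where
\[
A_G=\begin{pmatrix}I&0\\G&I\end{pmatrix},\qquad F=\begin{pmatrix}I&I\\0&I\end{pmatrix},\qquad
G,G'\text{ symmetric}.
\]
The group generated by the support therefore contains $F$, every $A_G$, and
$A_{-I}FA_{-I}=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. These matrices generate the symplectic
group, which is not compact and acts transitively on $\R^{2m}\setminus\{0\}$. By Furstenberg's theorem there is an
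integer $j$ such that $\E\ln|M_jz|\ge\ln|z|+j\gamma/2$ for all $z\ne0$. Put
\[
H_0(z)=\frac1j\int_0^j\E\ln|M_\theta z|\,d\theta .
\]
The moment bounds show that $H_0$ is smooth for $z\ne0$, and it has the required scaling property. The backward
Kolmogorov equation gives
\[
\cL_0H_0(z)=j^{-1}\big(\E\ln|M_jz|-\ln|z|\big)\ge\gamma/2 .
\]

In a local orthonormal frame of $e^\perp$, the coefficients of $\Sigma_0$ depend continuously on $e$. Since
$|\nabla^2H_0|\le C|z|^{-2}$, the same $H_0$ satisfies $\cL_0H_0\ge\gamma/3$ for all nearby directions. By compactness
of the sphere, finitely many functions $H_0$ suffice. Finally $(\cL-\cL_0)H_0=O(|z|^2)$, and the lemma follows for
small $r_0$. \qed

\end{document}
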